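\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Generating subspaces of weak PBW-type\\ by a single induction}\\
\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Karel and Li that ordered
monomials in the modes of a complement of $C_1(V)$ span a dense subspace
of the universal enveloping algebra of a vertex operator algebra $V$.
Products of modes are measured by twice their total weight minus their
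length, and one induction on this number is shown to suffice. Strong
generation is recovered as a consequence, and the twisted case is settled
by the same induction.
\end{abstract}

\section{Introduction}

Many vertex operator algebras are built from Lie algebras, such as the
affine algebras and the Virasoro algebra, and they inherit ordered spanning
sets from the Poincar\'e--Birkhoff--Witt (PBW) theorem. For an abstract
vertex operator algebra, one has to find a substitute both for the Lie
algebra and for its enveloping algebra.

Let $V=\oplus_{n\ge 0}V_{(n)}$ be a vertex operator algebra with
$V_{(0)}=\C\vac$, and put $V_+=\oplus_{n\ge 1}V_{(n)}$. Let $C_1(V)$ be the
span of $L(-1)V$ and of the vectors $a_{-1}b$ with $a,b\in V_+$. Li [Li1]
showed that a graded complement $U$ of $C_1(V)$ in $V_+$ generates $V$.
Karel and Li then proved, as the main theorem of [KL], that such a $U$ has
the spanning half of the PBW property: for any linear order on the modes of
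a homogeneous basis of $U$, the nonincreasing monomials span a dense
subspace of the Frenkel--Zhu algebra $\cu(V)$ [FZ].

The proof in [KL] filters products of modes by their total weight, an idea
due to Watts [Wat], and consists of four inductions. Two of them show that
$U$ strongly generates $V$ (Lemma 3.3 and Proposition 3.4, in the numbering
of the arXiv version). The third expresses an arbitrary mode through modes
of $U$ (Lemma 3.8), and the fourth reorders the factors (Theorem 3.10).
Li [Li2] and Rosellen [R] later treated the spanning property of $V$ itself
by means of filtrations with commutative associated graded algebra.
Arakawa [A, Section 3.14] proved a PBW theorem for $\cu(V)$ by transferring
such a filtration from $V$ to $\cu(V)$. Buhl [Bu] extended the spanning
sets to quasimodules, and Griffin [G] carried the theorem over to general
base rings.

Here we prove the theorem directly from the defining relations of $\cu(V)$.
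We assign to a product $v^1(n_1)\cdots v^r(n_r)$ of modes of homogeneous
vectors of $V_+$ the {\em height}
\[
(2\wt v^1-1)+\cdots+(2\wt v^r-1).
\]
Taking a commutator lowers the height, and so does expanding a mode of a
vector of $C_1(V)$. Both facts are read off from the relations, and the
theorem follows by one induction on the height. Nothing about generators of
$V$ has to be proved beforehand, and no associated graded algebra is
constructed. Strong generation comes out as a corollary. The twisted
version [KL, Theorem 4.1] follows in the same way, without the twisted
iterate formula derived in [KL].

The arguments closest to ours concern Zhu's subspace $C_2(V)$ and its
higher analogues. The scheme of reordering factors and replacing vectors
modulo terms of lower order is that of Gaberdiel and Neitzke [GN], who
used it with the total weight and $C_2(V)$. Buhl and Karaali [BK] added a
nonnegative multiple of the length to the total weight in order to treat
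$C_{N+1}(V)$ for $N\ge 1$. Our contribution is the observation that
{\em subtracting half} the length makes this scheme work for $C_1(V)$; see
Remark \ref{rheight}.

Section 2 collects what we need about $\cu(V)$. Section 3 contains the
proof of the theorem and some consequences, and Section 4 deals with the
twisted case.

\section{The algebra $\cu(V)$ and its relations}

We fix a vertex operator algebra $V$ as in the introduction, and follow
[FLM] for notation and [FZ], [KL] for the construction of $\cu(V)$. Recall
that $L(-1)\vac=0$ and that, for homogeneous $a,b\in V$ and $i\in\Z$,
\begin{equation}\label{ewt}
\wt (L(-1)a)=\wt a+1,\qquad \wt (a_ib)=\wt a+\wt b-i-1 .
\end{equation}

Let $T=\oplus_{d\in\Z}T_d$ be the tensor algebra of
$\C[t,t^{-1}]\otimes V$. We write $v(n)$ for $t^n\otimes v$, and grade $T$ by
$\deg v(n)=\wt v-n-1$. The subspaces
\[
T_{d,s}=\sum_{i\ge s}T_{d+i}T_{-i}\qquad (s\in\Z)
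\]
form a basis of neighborhoods of $0$ for a topology on $T_d$. Let
$\overline{T}_d$ be the completion. The {\em universal enveloping algebra}
$\cu(V)=\oplus_d\,\cu(V)_d$ is the quotient of $\oplus_d\overline{T}_d$ by
the relations
\begin{gather}
\vac(n)=\delta_{n,-1},\label{evac}\\
(L(-1)a)(n)=-n\,a(n-1),\label{eder}\\
\begin{split}
&\sum_{i\ge 0}(-1)^i\binom{l}{i}
\Bigl(a(m+l-i)b(n+i)-(-1)^l\,b(n+l-i)a(m+i)\Bigr)\\
&\qquad\qquad=\sum_{i\ge 0}\binom{m}{i}(a_{l+i}b)(m+n-i)
\end{split}\label{ejac}
\end{gather}
for $a,b\in V$ and $l,m,n\in\Z$. The sum on the right of (\ref{ejac}) is
finite. The series on the left converges, because the degrees of $b(n+i)$
and $a(m+i)$ tend to $-\infty$. We need only the cases $l=0$ and
$(l,m)=(-1,0)$, which read
\begin{align}
a(m)b(n)-b(n)a(m)&=\sum_{i\ge 0}\binom{m}{i}(a_ib)(m+n-i),\label{ecomm}\\
(a_{-1}b)(n)&=\sum_{i\ge 0}\bigl(a(-1-i)b(n+i)+b(n-1-i)a(i)\bigr).
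\label{eprod}
\end{align}

Each $\cu(V)_d$ has the quotient topology, and the image of $T_d$ is dense
in it. Since $T_eT_{d,s}\subseteq T_{d+e,s}$ and
$T_{d,s}T_e\subseteq T_{d+e,s-e}$, multiplication on either side by a
homogeneous element is continuous. (None of this is affected if one divides
by the closure of the ideal of relations.)

Closures will be taken degree by degree. Thus the {\em closed span} of a
set $S$ of homogeneous elements is the sum over $d$ of the closures in
$\cu(V)_d$ of the spans of $S\cap\cu(V)_d$. If the closed span of $S$ is
all of $\cu(V)$, then $S$ spans a dense subspace.

\section{Ordered monomials in $\cu(V)$}

In this section we introduce the height, prove the theorem of Karel and Li,
and deduce the spanning properties of $V$ and its modules.

\begin{de}[{[Li1]}]
Let $C_1(V)$ be the span of the vectors $L(-1)a$ and $a_{-1}b$, where $a$
and $b$ run through the homogeneous vectors of $V_+$.
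\end{de}

This is a graded subspace of $V_+$. It agrees with the subspace described
in the introduction because $L(-1)\vac=0$.

\begin{de}
For a nonzero homogeneous vector $v\in V_+$, put $|v|=2\wt v-1\ge 1$.
A {\em word} is an expression
\[
X=v^1(n_1)\cdots v^r(n_r),
\]
where $r\ge 0$, $n_1,\dots,n_r\in\Z$, and $v^1,\dots,v^r$ are nonzero
homogeneous vectors of $V_+$. Its {\em height} is $|v^1|+\cdots+|v^r|$.
For $h\ge 0$, let $F_h$ be the closed span in $\cu(V)$ of the words of
height less than $h$.
\end{de}

The height belongs to the expression, and not to the element of $\cu(V)$
that it represents. The empty word represents $1$ and has height $0$, and
$F_0=0$. By (\ref{evac}) and $V_{(0)}=\C\vac$, the words span the image of
$T$, so their closed span is $\cu(V)$. From (\ref{ewt}) we get
\begin{equation}\label{eheight}
|L(-1)a|=|a|+2,\qquad |a_ib|=|a|+|b|-2i-1\quad (i\in\Z),
\end{equation}
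whenever the vectors involved are nonzero homogeneous vectors of $V_+$.

\begin{lem}\label{lkey}
Let $X=v^1(n_1)\cdots v^r(n_r)$ be a word of height $h$.
\begin{itemize}
\item[(i)] Permuting the factors of $X$ does not change $X$ modulo $F_h$.
\item[(ii)] If some $v^j$ lies in $C_1(V)$, then $X\in F_h$.
\end{itemize}
\end{lem}

\begin{proof}
(i) It is enough to exchange two adjacent factors. Let $X=P\,a(m)b(n)\,Q$,
with $P$ and $Q$ words. By (\ref{ecomm}), the exchange alters $X$ by a
finite linear combination of the elements $P\,(a_ib)(m+n-i)\,Q$ with
$i\ge 0$. If $a_ib\in\C\vac$, such an element is a multiple of the word
$PQ$, of height $h-|a|-|b|$. Otherwise it is a word of height $h-2i-1$, by
(\ref{eheight}). In both cases it lies in $F_h$.

(ii) Let $X=P\,c(n)\,Q$ with $c\in C_1(V)$. By linearity, we may assume
that $c=L(-1)a$ or $c=a_{-1}b$, with $a,b\in V_+$ homogeneous. In the first
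case (\ref{eder}) shows that $X$ is a multiple of $P\,a(n-1)\,Q$, a word of
height $h-2$. In the second case (\ref{eprod}) and the continuity of
multiplication give
\[
X=\sum_{i\ge 0}\bigl(P\,a(-1-i)b(n+i)\,Q+P\,b(n-1-i)a(i)\,Q\bigr).
\]
Since $|a|+|b|=|c|-1$, all the words in this series have height $h-1$.
Hence $X\in F_h$.
\end{proof}

Let $U$ be a graded subspace of $V_+$, and let $\{u^i\}$ be a basis of $U$.
As in [KL], the basis vectors are taken to be homogeneous. Given a linear
order on the modes $u^i(m)$, $m\in\Z$, call a monomial
$u^{i_1}(n_1)\cdots u^{i_r}(n_r)$, $r\ge 0$, {\em nonincreasing} if
$u^{i_1}(n_1)\ge\cdots\ge u^{i_r}(n_r)$.

\begin{thm}[{[KL, Theorem 3.10]}]\label{tmain}
Suppose that $V_+=U+C_1(V)$. Then, for every linear order on the modes
$u^i(m)$, the nonincreasing monomials span a dense subspace of $\cu(V)$.
\end{thm}

\begin{proof}
Let $M$ be the closed span of the nonincreasing monomials. It suffices to
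show that every word $X=v^1(n_1)\cdots v^r(n_r)$ lies in $M$, and we use
induction on its height $h$. The inductive hypothesis gives
$F_h\subseteq M$; this also holds for $h=0$.

Write each $v^j$ as a linear combination of basis vectors $u^i$ and a vector
of $C_1(V)$, all of weight $\wt v^j$. Multiplying out expresses $X$ as a
finite linear combination of words of height $h$. Those involving a vector
of $C_1(V)$ lie in $F_h$, by Lemma \ref{lkey}(ii). The others are monomials
in the $u^i(m)$, and by Lemma \ref{lkey}(i) each is congruent modulo $F_h$
to a nonincreasing monomial. Therefore $X\in M$.
\end{proof}

\begin{rem}\label{rheight}
Give a word of length $r$ the level $\sum_j\wt v^j+(N-1)r$. For $N=1$ this
is the filtration of Watts used in [KL] and [GN], and for integers $N\ge 1$
it is the difference-$N$ filtration of [BK]. Lemma \ref{lkey} is the
counterpart of the rearrangement and replacement properties established in
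[GN] and [BK]. For $C_1(V)$, however, no integer $N$ will do. Passing from
$a(m)b(n)$ to a mode of $a_0b$ lowers the level exactly when $N>0$, while
passing from a mode of $a_{-1}b$ to $a(m)b(n)$ lowers it exactly when
$N<1$. The height is twice the level for $N=\frac12$.
\end{rem}

We turn to the consequences, in which $U$ satisfies the hypothesis of
Theorem \ref{tmain}. Recall that a {\em weak} $V$-module is defined like a
module, but with no grading required. Words act on it, with $v(n)$ acting
as $v_n$.

\begin{coro}\label{cweak}
Let $w$ be a vector in a weak $V$-module. For every linear order on the
$u^i(m)$, the submodule generated by $w$ is spanned by the vectors $Xw$,
where $X$ is a nonincreasing monomial.
\end{coro}

\begin{proof}
The submodule is spanned by the vectors $Xw$ with $X$ a word. The relations
(\ref{evac})--(\ref{eprod}) hold on it, and the series (\ref{eprod}) becomes
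a finite sum when applied to a vector $Qw$. So the proofs of Lemma
\ref{lkey} and Theorem \ref{tmain} remain valid with every word $X$
replaced by $Xw$, and with spans in place of closed spans.
\end{proof}

In particular, we recover the statement with which the proof in [KL] begins.

\begin{coro}\label{cstrong}
For every linear order on the modes $u^i(m)$ with $m<0$, the space $V$ is
spanned by the nonincreasing monomials in these modes applied to $\vac$.
\end{coro}

\begin{proof}
Extend the order so that the modes with $m\ge 0$ are smaller than those
with $m<0$. A nonincreasing monomial involving a mode with $m\ge 0$ then
ends in such a mode, and so annihilates $\vac$. Now apply Corollary
\ref{cweak} to the vector $\vac$, which generates $V$ as a module.
\end{proof}

Call a nonincreasing monomial {\em standard} if the order is the following
one: modes of higher degree are larger, and among modes of equal degree a
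smaller index $i$ gives a larger mode.

\begin{coro}\label{clowest}
Let $W=\oplus_{n\ge 0}W_{(\lambda+n)}$ be a weak $V$-module graded by the
eigenvalues of $L(0)$ and generated by $W_{(\lambda)}$. Then $W$ is spanned
by the vectors $Xw$, where $w\in W_{(\lambda)}$ and $X$ is a standard
monomial whose factors all have positive degree. If $V/C_1(V)$ and
$W_{(\lambda)}$ are finite-dimensional, then so is every $W_{(\lambda+n)}$.
\end{coro}

\begin{proof}
In a standard monomial the factors of nonpositive degree stand on the
right. Those of negative degree annihilate $W_{(\lambda)}$, and those of
degree zero preserve it. The first assertion therefore follows from
Corollary \ref{cweak}. For the second, choose $U$ finite-dimensional. Then
only finitely many monomials with factors of positive degree have total
degree $n$.
\end{proof}

\section{The twisted algebra $\cu_\sigma(V)$}

We now show that the same induction applies in the presence of an
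automorphism $\sigma$ of $V$ of finite order $k$. For $j\in\Z/k\Z$, let
$V^j$ be the eigenspace of $\sigma$ with eigenvalue
$e^{2\pi\sqrt{-1}\,j/k}$, and let $\pi_j$ be the projection onto it. Each
$\pi_j$ commutes with $L(-1)$ and preserves weights and $C_1(V)$.

Call $m$ {\em admissible} for $v\in V^j$ if $m\in\frac{j}{k}+\Z$. The
$\frac1k\Z$-graded algebra $\cu_\sigma(V)$ of [KL, Section 4] is constructed
as in Section 2, from the symbols $v(m)$ with $v$ an eigenvector and $m$
admissible. Its relations are (\ref{evac})--(\ref{ejac}), with $l\in\Z$ and
all indices admissible. For arbitrary $v\in V$ and $m\in\frac jk+\Z$ we put
$v(m)=(\pi_jv)(m)$.

\begin{thm}\label{ttw}
Let $U$ and $\{u^i\}$ be as in Theorem \ref{tmain}. For every linear order
on the modes $u^i(m)$, $m\in\frac1k\Z$, the nonincreasing monomials span a
dense subspace of $\cu_\sigma(V)$.
\end{thm}

\begin{proof}
Define words, heights and $F_h$ as before, now requiring the vectors in a
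word to be eigenvectors and the indices to be admissible. The closed span
of the words is $\cu_\sigma(V)$. Formula (\ref{ecomm}) still holds, so the
proof of Lemma \ref{lkey}(i) is unchanged.

In Lemma \ref{lkey}(ii) we may take $a$ and $b$ to be eigenvectors, and only
the case $c=a_{-1}b$ needs attention. Write the index of $c$ as $m+n$, with
$m$ admissible for $a$. Then $n$ is admissible for $b$, and (\ref{ejac})
with $l=-1$ gives
\begin{align*}
c(m+n)={}&\sum_{i\ge 0}\bigl(a(m-1-i)b(n+i)+b(n-1-i)a(m+i)\bigr)\\
&-\sum_{i\ge 1}\binom{m}{i}(a_{i-1}b)(m+n-i).
\end{align*}
Substitute this into the word $P\,c(m+n)\,Q$ of height $h$. The first sum
contributes words of height $h-1$. The $i$th term of the second sum
contributes a multiple either of $PQ$ or of a word of height $h-2i$. Thus
Lemma \ref{lkey} holds in $\cu_\sigma(V)$.

Finally, let $v(m)$ be a factor of a word, with $v\in V^j$. Write
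$v=\sum_i\lambda_iu^i+c$ with $c\in C_1(V)$ and all terms of weight
$\wt v$. Applying $\pi_j$ gives
\[
v(m)=\sum_i\lambda_i\,u^i(m)+(\pi_jc)(m),\qquad \pi_jc\in C_1(V),
\]
where each mode on the right is zero or a word of height $|v|$. The
induction in the proof of Theorem \ref{tmain} now applies as it stands.
\end{proof}

\begin{rem}
If the $u^i$ are eigenvectors of $\sigma$, the modes with inadmissible
indices vanish and can be omitted. For the standard order, Theorem
\ref{ttw} is then [KL, Theorem 4.1].
\end{rem}

\begin{thebibliography}{FLM}

\bibitem[A]{A} T. Arakawa, Representation theory of $W$-algebras,
{\em Invent. Math.} {\bf 169} (2007), 219--320; arXiv:math/0506056.

\bibitem[Bu]{Bu} G. Buhl, Ordered spanning sets for quasimodules for
M\"obius vertex algebras, arXiv:0710.0886.

\bibitem[BK]{BK} G. Buhl and G. Karaali, Spanning sets for M\"obius vertex
algebras satisfying arbitrary difference conditions, arXiv:0803.3819.

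\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated
to representations of affine and Virasoro algebras, {\em Duke Math. J.}
{\bf 66} (1992), 123--168.

\bibitem[GN]{GN} M. R. Gaberdiel and A. Neitzke, Rationality,
quasirationality and finite $W$-algebras, {\em Comm. Math. Phys.} {\bf 238}
(2003), 305--331; arXiv:hep-th/0009235.

\bibitem[G]{G} C. Griffin, Conformal blocks for modular vertex algebras,
arXiv:2609.38376.

\bibitem[KL]{KL} M. Karel and H. Li, Certain generating subspaces for vertex
operator algebras, {\em J. Algebra} {\bf 217} (1999), 393--421;
arXiv:math/9807111.

\bibitem[Li1]{Li1} H. Li, Some finiteness properties of regular vertex
operator algebras, {\em J. Algebra} {\bf 212} (1999), 495--514.

\bibitem[Li2]{Li2} H. Li, Vertex algebras and vertex Poisson algebras,
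{\em Commun. Contemp. Math.} {\bf 6} (2004), 61--110; arXiv:math/0209310.

\bibitem[R]{R} M. Rosellen, A course in vertex algebra, arXiv:math/0607270.

\bibitem[Wat]{Wat} G. M. T. Watts, $W$-algebras and coset models,
{\em Phys. Lett. B} {\bf 245} (1990), 65--71.

\end{thebibliography}

\end{document}
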